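# An Outer Bound for the Broadcast Channel That Is Achieved with a Catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-letter formula is given for the largest amount by which a two-receiver discrete memoryless broadcast channel can raise the Marton $\alpha$-sum rate of a second channel used in parallel. The formula holds for every channel, and it is an auxiliary receiver outer bound. For the *binary skew-symmetric* channel the formula is shown to hold for the sum capacity itself. This channel can add $0.3693..$ bits, and no more, to the sum capacity of a symmetric broadcast channel, although its Marton sum rate is $0.3616..$. At low noise it can add more than the Nair–El Gamal outer bound on its own sum capacity. Thus Marton's bound fails to tensorize even when one component has a binary input, and the sum capacity of symmetric broadcast channels is not additive.

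## 1. Introduction

A discrete memoryless broadcast channel $\mathcal N$ is a transition law $p(y,z|x)$ on finite alphabets [3]. Its *sum capacity* $C(\mathcal N)$ is the supremum of $R_1+R_2$ over the rates at which independent messages can be sent reliably to $Y$ and $Z$. We write $\mathcal N\times\mathcal P$ for the parallel use of two channels with independent noises. Logarithms are to base 2 unless stated otherwise.

For $\alpha\in[0,1]$ and $\bar\alpha=1-\alpha$, the *$\alpha$-sum rate* $M_\alpha(\mathcal N)$ is the supremum of
$$\alpha I(W;Y)+\bar\alpha I(W;Z)+I(U;Y|W)+I(V;Z|W)-I(U;V|W)\tag{1.1}$$
over $(W,U,V)\to X\to(Y,Z)$. The sum rate of Marton's inner bound [13] is $\min_\alpha M_\alpha$ [4]. Since $M_\alpha$ is superadditive, we may define
$$C_\alpha(\mathcal N)=\lim_n\tfrac1nM_\alpha(\mathcal N^n)=\sup_n\tfrac1nM_\alpha(\mathcal N^n).$$
Fano's inequality gives $C\le C_\alpha$.

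Call a channel *symmetric* if $p_{Z|X}(\cdot|x)=p_{Y|X}(\cdot|x')$ for some involution $x\mapsto x'$ of the inputs. For such a channel, time-sharing within $W$ between a distribution and its mirror image shows that Marton's sum rate is $M_{1/2}$. Products of symmetric channels are symmetric, and hence
$$C=C_{1/2}\quad\text{for symmetric channels.}\tag{1.2}$$

The standard test case is the binary skew-symmetric channel (BSSC) [10], whose capacity was left open by Nair and El Gamal [15]. Its Marton sum rate is $0.3616..$, and their outer bound gives $0.3725..$ (see [5], which corrects the value in [15]). The auxiliary receivers of Gohari and Nair [8] give better outer bounds [6], [7], about $0.3693$ for the BSSC.

The main approach to closing such gaps has been to prove that $M_\alpha$ is additive [4], [9]. Additivity holds if one component is more capable or semi-deterministic [4]. Huang, Liu and Liu [12] recently disproved it for ternary inputs, and deduced that Marton's bound is not always tight. When one component is binary, Nair [14] proved a local form of additivity, whose global form would settle all binary input channels.

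In this paper we determine exactly how far additivity can fail, for every channel. The second channel $\mathcal P$ acts as a catalyst, in that its own rate is subtracted from the total. This follows the potential capacities introduced by Winter and Yang [17] for quantum channels. Section 2 shows that $\sup_{\mathcal P}[M_\alpha(\mathcal N\times\mathcal P)-M_\alpha(\mathcal P)]$ equals an auxiliary receiver bound. Section 3 passes to capacities, and in particular to
$$C^+(\mathcal N)=\sup_{\mathcal P\text{ symmetric}}\,[\,C(\mathcal N\times\mathcal P)-C(\mathcal P)\,]$$
for symmetric $\mathcal N$. Symmetry excludes the known gain from combining channels whose minimizing values of $\alpha$ differ [4]. Section 4 determines $C^+$ for the BSSC and proves that the sum capacity is not additive. The capacity of the BSSC used alone is not determined here.

## 2. The Outer Bound and Its Achievability

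Fix $0<\alpha<1$. A *profile* $\sigma$ consists of a distribution $p(x)$ and two Markov chains $X\to T_j\to S_j$, $j=1,2$, on finite alphabets. Replacing $T_j$ by $(T_j,S_j)$, we may assume that $S_j$ is a function of $T_j$.

For the output $O$ of a channel with input $X$ and independent noise, put
$$F_1(O)=I(T_1;O)-\bar\alpha I(S_1;O),\qquad F_2(O)=I(T_2;O)-\alpha I(S_2;O).$$
For an auxiliary receiver $p(j|x)$, define
$$L(\sigma,J)=F_1(Y)+F_2(Z)-\big[F_1(J)+F_2(J)-I(X;J)\big].\tag{2.1}$$
Let $L(\sigma)=\inf_JL(\sigma,J)$ and $\Omega_\alpha(\mathcal N)=\sup_\sigma L(\sigma)$.

**Theorem 2.1.** *For every broadcast channel $\mathcal N$ and every $0<\alpha<1$,*
$$\sup_{\mathcal P}\,[\,M_\alpha(\mathcal N\times\mathcal P)-M_\alpha(\mathcal P)\,]=\Omega_\alpha(\mathcal N).$$

The converse uses the auxiliary receiver method of [8], [6], and is related to dependence balance [11]. The new part is achievability.

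### A. Converse

Take any auxiliaries $(W,U,V)$ for $\mathcal N\times\mathcal P$, and let $Y',Z'$ be the outputs of $\mathcal P$. Let $\Lambda(W)$ be the value of (1.1) with only $Y',Z'$ as outputs. Define a profile by
$$S_1=(W,Y'),\quad T_1=(W,U,Y'),\quad S_2=(W,Z'),\quad T_2=(W,V,Z').$$
By the chain rule, the value of (1.1) for the product is
$$\begin{aligned}&\Lambda(W)+\alpha I(W;Y|Y')+I(U;Y|W,Y')+\bar\alpha I(W;Z|Z')+I(V;Z|W,Z')\\&\qquad\le\Lambda(W)+F_1(Y)+F_2(Z).\end{aligned}$$

Now generate $J$ from the input $X$ of $\mathcal N$, and use $(W,J)$ in place of $W$ on $\mathcal P$ alone. The chain rule gives
$$\Lambda(W,J)-\Lambda(W)=F_1(J)+F_2(J)-I(J;W,U,V).$$
Since $I(J;W,U,V)\le I(J;X)$ and $\Lambda(W,J)\le M_\alpha(\mathcal P)$, the value for the product is at most $M_\alpha(\mathcal P)+L(\sigma,J)$. This holds for every $J$, so
$$M_\alpha(\mathcal N\times\mathcal P)\le M_\alpha(\mathcal P)+\Omega_\alpha(\mathcal N).\tag{2.2}$$

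### B. The catalyst

Fix a profile $\sigma$, and discard the inputs with $p(x)=0$. For any distribution of $X^n$, apply the channels of $\sigma$ memorylessly and put
$$G_n(X^n)=H(X^n)+\bar\alpha H(S_1^n)+\alpha H(S_2^n)-H(T_1^n)-H(T_2^n).$$
The bracket in (2.1) equals $G_1(X|J)-G_1(X)$. Moreover, $\sup_JG_1(X|J)$ is the upper concave envelope of $G_1$ at $p$.

Write a supporting hyperplane of this envelope at $p$ as $\gamma-E\log\pi(X)$, where $\gamma$ is a constant and $\pi$ is a positive probability distribution. Then
$$L(\sigma)=F_1(Y)+F_2(Z)+G_1(X)+E\log\pi(X)-\gamma,\qquad X\sim p,\tag{2.3}$$
and the following condition holds for $n=1$:
$$G_n(X^n)+\sum_{i=1}^nE\log\pi(X_i)\le n\gamma\quad\text{for every distribution of }X^n.\tag{2.4}$$

Embed the alphabets of $S_1,S_2$ in $\mathbb Z_m$. Call $\xi=(x,k)\in\mathcal X\times\mathbb Z_m$ a *color*, and let $\tilde\pi(\xi)=\pi(x)/m$. In the rest of this section $N\to\infty$. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in the block length $n$ and in the distributions considered.

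**Fact 2.2.** *For large $N$ there is a coloring $\chi$ of the pairs $(a,b)\in\mathbb Z_N^2$, $a\ne b$, such that each color $\xi$*

1. *has frequency $\tilde\pi(\xi)+o(1)$ in every row and every column;*
2. *occurs at most $\tilde\pi(\xi)|\mathcal A||\mathcal B|+N^{7/4}$ times in every rectangle $\mathcal A\times\mathcal B$.*

*Proof.* Draw the colors independently from $\tilde\pi$. By Hoeffding's inequality, a given rectangle violates (2) with probability at most $\exp(-cN^{3/2})$, for some $c>0$. A given row or column frequency deviates by more than $N^{-1/4}$ with probability at most $\exp(-cN^{1/2})$. Take a union bound over the $4^N$ rectangles and the $2N$ rows and columns. ∎

The catalyst $\mathcal P_N$ has inputs $(A,B)\in\mathbb Z_N^2$, $A\neq B$. Let $\Xi=(X,K)=\chi(A,B)$. The channel generates $(S_j,T_j)$ from $X$ as in $\sigma$, and sets
$$\tilde S_j=S_j+K,\qquad\tilde T_j=(T_j,K).$$
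At each use it also draws uniformly random *tables* $\Theta_j$, which are maps from the alphabet of $\tilde T_j$ to $\mathbb Z_N$. The outputs are
$$Y'=\big(\Theta_1,\ \tilde S_1,\ A+\Theta_1(\tilde T_1)\big),\qquad Z'=\big(\Theta_2,\ \tilde S_2,\ B+\Theta_2(\tilde T_2)\big).$$
Thus a first receiver who knows $K$ observes $S_1$, and one who also knows $A$ can recover $T_1$ with high probability. The tables are independent of the inputs, and we condition all entropies on them from now on.

### C. Sum rate of the catalyst

We first show that a fixed color forces dependence between $A$ and $B$. This is a form of the two-source extractor property of random functions [2].

**Lemma 2.3.** *If $\chi(A,B)=\xi$ almost surely and $H(A,B)\ge2\log N-\sqrt{\log N}$, then $I(A;B)\ge-\log\tilde\pi(\xi)-o(1)$.*

*Proof.* Let $\mathcal A=\{a:p(a)\le N^{-15/16}\}$, and define $\mathcal B$ likewise. At most $N^{15/16}$ points lie outside $\mathcal A$, so
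$$\log N-\sqrt{\log N}\le H(A)\le1+\log N-\tfrac1{16}P(A\notin\mathcal A)\log N.$$
The same holds for $B$. Hence $\mathcal E=(\mathcal A\times\mathcal B)\cap\chi^{-1}(\xi)$ has probability $1-o(1)$.

Integrating property (2) over the level sets of $p(a)1_{\mathcal A}(a)$ and $p(b)1_{\mathcal B}(b)$ gives
$$\sum_{(a,b)\in\mathcal E}p(a)p(b)\le\tilde\pi(\xi)+N^{7/4-15/8}.$$
The lemma follows from data processing for relative entropy, applied to the indicator of $\mathcal E$. ∎

**Lemma 2.4.** *For every $n$ for which (2.4) holds,*
$$M_\alpha(\mathcal P_N^n)\le n\big(2\log N+\gamma+o(1)\big).$$

*Proof.* Unindexed channel variables denote $n$-sequences. The value of (1.1) is $\alpha H(Y')+\bar\alpha H(Z')$, which is at most $n\log(Nm)$, plus the average over $W=w$ of
$$\Gamma=\bar\alpha H(Y')+\alpha H(Z')-H(Y'|U)-H(Z'|V)-I(U;V).$$
It therefore suffices to show that $\Gamma\le n(\log(N/m)+\gamma+o(1))$ for every $p(u,v,a,b)$. We may assume $\Gamma\ge n(\log(N/m)+\gamma)$.

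Put $\tilde U=(U,A)$ and $\tilde V=(V,B)$, so that
$$I(A;B)\le I(\tilde U;\tilde V)\le I(U;V)+H(A|U)+H(B|V).\tag{2.5}$$
Given $\tilde T_1$, each of $Y'$ and $A$ determines the other, and similarly for $Z'$ and $B$. Hence
$$\Gamma\le\bar\alpha H(A)+\alpha H(B)-H(A|U)-H(B|V)-I(U;V)+O(n).$$
Since $0<\alpha<1$, both $H(A)$ and $H(B)$ are $n\log N-O(n)$, and the right side of (2.5) is $O(n)$. In particular,
$$H(A|U)+H(B|V)=O(n),\qquad H(A,B|\Xi)\ge2n\log N-O(n).\tag{2.6}$$

*Step 1: the outputs reveal $\tilde T_j$.* Consider the list
$$\mathcal L_i=\{a:P(A_i=a|U,A^{i-1})\ge N^{-1/2}\}.$$
It has at most $\sqrt N$ elements. By Markov's inequality it misses $A_i$ with probability at most $2H(A_i|U,A^{i-1})/\log N$.

Estimate $\tilde T_{1i}$ by a value $t$ such that $A_i+\Theta_{1i}(\tilde T_{1i})-\Theta_{1i}(t)\in\mathcal L_i$. Each wrong $t$ passes this test with probability at most $N^{-1/2}$. By (2.6), the error probability averaged over $i$ is $o(1)$. Fano's inequality then gives
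$$H(A,\tilde T_1|U,Y')\le\sum_iH(\tilde T_{1i}|U,A^{i-1},Y_i')=n\,o(1).$$
As $Y'$ is a function of $(A,\tilde T_1)$ and the tables,
$$H(Y'|U)=H(A|U)+H(\tilde T_1|\tilde U)-n\,o(1).$$
The same argument applies to $Z'$. We also have $H(Y')\le n\log N+H(\tilde S_1)$ and $H(Z')\le n\log N+H(\tilde S_2)$. Together with (2.5), these give
$$\Gamma\le n\log N+\bar\alpha H(\tilde S_1)+\alpha H(\tilde S_2)-H(\tilde T_1|\tilde U)-H(\tilde T_2|\tilde V)-I(\tilde U;\tilde V)+n\,o(1).\tag{2.7}$$

*Step 2: the cost of the colors.* Since $\Xi$ is a function of $(\tilde U,\tilde V)$,
$$\begin{aligned}I(\tilde U;\tilde V)&=I(\tilde U;\tilde V|\Xi)+I(\tilde U;\Xi)+I(\tilde V;\Xi)-H(\Xi)\\&\ge I(A;B|\Xi)+I(\tilde U;\tilde T_1)+I(\tilde V;\tilde T_2)-H(\Xi).\end{aligned}\tag{2.8}$$
Further,
$$I(A;B|\Xi)\overset{(a)}\ge\sum_iI(A_i;B_i|\Xi,A^{i-1},B^{i-1})\overset{(b)}\ge-\sum_iE\log\tilde\pi(\Xi_i)-n\,o(1).\tag{2.9}$$
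Here (a) keeps the diagonal terms of the double chain rule. For (b), note that by (2.6) the entropy of $(A_i,B_i)$ given a value of $(\Xi,A^{i-1},B^{i-1})$ falls short of $2\log N$ by $O(1)$ on average. Lemma 2.3 therefore applies outside a set of indices and values of probability $o(1)$.

*Step 3: removing $K$.* Since $H(\tilde S_j)\le H(K)+H(S_j|K)$,
$$H(\Xi)+\bar\alpha H(\tilde S_1)+\alpha H(\tilde S_2)-H(\tilde T_1)-H(\tilde T_2)\le G_n(X^n|K^n).$$
Combining this with (2.7)–(2.9), we obtain
$$\Gamma\le n\log(N/m)+G_n(X^n|K^n)+\sum_iE\log\pi(X_i)+n\,o(1).$$
Now apply (2.4) for each value of $K^n$. ∎

### D. Achievability

Let $X\sim p$, let $K$ be uniform and independent of $X$, and let $(A,B)$ be uniform on $\chi^{-1}(X,K)$. Send $X$ over $\mathcal N$ and $(A,B)$ over $\mathcal P_N$. Choose $W=K$, $U=A$ and $V=B$.

By property (1), both $H(A|\Xi)$ and $H(B|\Xi)$ are $\log N-o(1)$, and
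$$I(U;V|W)\le2\log N-H(A,B|K)=\log m-H(X)-E\log\pi(X)+o(1).$$
Also, $\tilde S_1$ is uniform and independent of $Y$. Therefore
$$\begin{aligned}H(Y,Y')&\ge H(Y)+\log m+\log N-o(1),\\H(Y,Y'|W)&\ge H(Y,S_1)+\log N-o(1),\\H(Y,Y'|U,W)&\le H(Y,T_1),\end{aligned}$$
and likewise for the second receiver. Substituting in (1.1) and using (2.3),
$$\begin{aligned}M_\alpha(\mathcal N\times\mathcal P_N)&\ge2\log N+F_1(Y)+F_2(Z)+G_1(X)+E\log\pi(X)-o(1)\\&=2\log N+\gamma+L(\sigma)-o(1).\end{aligned}\tag{2.10}$$
Subtract the bound of Lemma 2.4 for $n=1$, let $N\to\infty$, and take the supremum over $\sigma$. With (2.2), this proves Theorem 2.1. ∎

## 3. Achievability for the Sum Capacity

To replace Marton's rate by capacity, we must control all powers of the catalyst. Call a profile *nested* if there is a channel $X\to Q$ such that $Q$ is a degraded version of each of $T_1,T_2$, and each of $S_1,S_2$ is a degraded version of $Q$.

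For a symmetric channel and $\alpha=1/2$, call a profile *symmetric* if $p(x)=p(x')$ and the law of $(S_2,T_2)$ given $x$ is that of $(S_1,T_1)$ given $x'$.

**Theorem 3.1.** *For every channel $\mathcal N$ and every nested profile $\sigma$,*
$$L(\sigma)\le\sup_{\mathcal P}\,[\,C_\alpha(\mathcal N\times\mathcal P)-C_\alpha(\mathcal P)\,]\le\Omega_\alpha(\mathcal N).$$
*If $\mathcal N$ and $\sigma$ are also symmetric, then $L(\sigma)\le C^+(\mathcal N)\le\Omega_{1/2}(\mathcal N)$.*

*Proof.* Applying (2.2) $n$ times gives $M_\alpha(\mathcal N^n\times\mathcal P^n)\le n\Omega_\alpha(\mathcal N)+M_\alpha(\mathcal P^n)$. With (1.2), this yields both upper bounds.

For the lower bound, put
$$g_n(X^n)=H(X^n|T_1^n)+H(X^n|T_2^n)-\bar\alpha H(X^n|S_1^n)-\alpha H(X^n|S_2^n).\tag{3.1}$$
The channels are memoryless, so $G_n-g_n=\sum_iE\,\ell(X_i)$ for a fixed function $\ell$. Let $D_i=(X^{i-1},Q_{i+1}^n)$. The chain rule and degradedness give
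$$H(X^n|T_j^n)\le\sum_iH(X_i|T_{ji},D_i),\qquad H(X^n|S_j^n)\ge\sum_iH(X_i|S_{ji},D_i).$$
Since $D_i\to X_i\to(S_{ji},T_{ji})$, it follows that $G_n(X^n)\le\sum_iG_1(X_i|D_i)$. So (2.4) holds for every $n$. Lemma 2.4 gives $C_\alpha(\mathcal P_N)\le2\log N+\gamma+o(1)$, and (2.10) gives the lower bound.

In the symmetric case $G_1$ is invariant under the involution. Averaging the supporting hyperplane with its mirror image, we may take $\pi(x)=\pi(x')$. In Fact 2.2, draw $\chi(a,b)=(x,k)$ only for $a<b$, and set $\chi(b,a)=(x',k)$. Each draw changes any count by at most 2, so the same proof applies. Then $\mathcal P_N$ is symmetric under $(a,b)\mapsto(b,a)$, and (1.2) completes the proof. ∎

### A. Cardinality bounds

Since $J$ only evaluates a concave envelope, $|\mathcal J|\le|\mathcal X|$ suffices.

For the other variables, partition the probability simplex into finitely many convex cells on which entropy varies by at most $\epsilon$. Replace $S_j$ by the cell $\hat S_j$ containing $p(\cdot|S_j)$. Replace $T_j$ by the pair $\hat T_j$ consisting of $\hat S_j$ and the cell containing $p(\cdot|T_j)$. Then $I(X;S_j|\hat S_j)$ and $I(X;T_j|\hat T_j)$ are at most $\epsilon$. Thus $L(\sigma,J)$ changes by at most $6\epsilon$ for every $J$, and $\Omega_\alpha$ can be computed to any accuracy.

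### B. Comparison to Marton's inner bound

Theorem 2.1 and superadditivity give a necessary and sufficient condition for tensorization.

**Corollary 3.2.** *The equality $M_\alpha(\mathcal N\times\mathcal P)=M_\alpha(\mathcal N)+M_\alpha(\mathcal P)$ holds for all $\mathcal P$ if and only if $M_\alpha(\mathcal N)=\Omega_\alpha(\mathcal N)$.*

From now on $X$ is binary. Write $\phi,\psi,\omega$ for $I(X;Y)$, $I(X;Z)$, $I(X;J)$ as functions of $p=P(X=1)$, and let $\Delta=\phi-\psi$. Identify each $S_j$ and $T_j$ with the posterior probability of $X=1$ that it induces. Then
$$\begin{aligned}L(\sigma,J)=\alpha\phi(p)+\bar\alpha\psi(p)&+E\big[(\omega-\phi)(T_1)-\bar\alpha(\omega-\phi)(S_1)\big]\\&+E\big[(\omega-\psi)(T_2)-\alpha(\omega-\psi)(S_2)\big].\end{aligned}\tag{3.2}$$

By Blackwell's theorem [1], $S$ is a degraded version of $T$ exactly when the law of $T$ is a mean-preserving spread of that of $S$. Equivalently, $u_S\le u_T$, where $u_S(t)=E(S-t)_+$. The function $\max(u_{S_1},u_{S_2})$ is again of the form $u_Q$. Hence a binary profile is nested as soon as each $S_i$ is a degraded version of each $T_j$.

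The next claim shows that tensorization fails for a broad class of binary input channels.

**Claim 3.3.** *Suppose $M_\alpha(\mathcal N)$ is attained by a $W$ with two posterior values $a\ne b$ in $(0,1)$, where $\Delta(a)>0$. Suppose $U=X$ and $V$ is constant at $a$, while $V=X$ and $U$ is constant at $b$. Then some nested profile has $L(\sigma)>M_\alpha(\mathcal N)$.*

*Proof.* Let $S_2=W$. Obtain $S_1$ from $W$ by splitting a small part of the atom at $b$ between $a$ and an endpoint of $[0,1]$, so that $a$ gains mass $\epsilon$. Let $\mu=\bar\alpha P_{S_1}+\alpha P_{S_2}$. Give $T_1$ mass $\mu(b)$ at $b$ and $T_2$ mass $\mu(a)$ at $a$. Place their remaining mass on $\{0,1\}$ so as to preserve the mean.

An atom at $a$ can be split between $b$ and an endpoint, and vice versa, and any mass can be spread to $\{0,1\}$. So for small $\epsilon$ each $T_j$ is a spread of each $S_i$, and the profile is nested. The terms in $\omega$ cancel in (3.2), leaving
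$$\alpha\phi(p)+\bar\alpha\psi(p)+\bar\alpha P(S_1=a)\Delta(a)-\alpha P(S_2=b)\Delta(b)=M_\alpha(\mathcal N)+\bar\alpha\epsilon\Delta(a).\qquad∎$$

## 4. Binary Skew-Symmetric Channel

In the channel $\mathcal N_\epsilon$, input 0 gives $Y=0$, and input 1 gives $Y=1$ with probability $1-\epsilon$ and $Y=0$ otherwise. The output $Z$ is generated in the same way from $1-X$. The usual BSSC is $\mathcal N_{1/2}$.

Here $\psi(p)=\phi(1-p)$, and $-\phi''(p)$ is proportional to $1/[p(1-(1-\epsilon)p)]$. Hence $\Delta(1-p)=-\Delta(p)$, and $\Delta$ is strictly concave on $[0,\frac12]$ and vanishes at both ends of that interval.

### A. Exact value of $C^+$

**Theorem 4.1.** *$C^+(\mathcal N_{1/2})=\Omega_{1/2}(\mathcal N_{1/2})$, and this number lies between $0.3693$ and $0.3694$.*

By Theorem 3.1, equality will follow if $\Omega_{1/2}$ is attained by a symmetric nested profile. We reduce the optimization to a game on the unit interval and study its saddle point.

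Let $h$ be the binary entropy function, so that $\phi(p)=h(p/2)-p$ and $\phi(\frac12)=0.3112781..$. Put
$$\omega_\delta(p)=h(\delta+(1-2\delta)p)-h(\delta),\qquad e_\delta=\omega_\delta-\phi.$$
For a distribution $\nu$ on $[0,\frac12]$, let $e=\int e_\delta\,d\nu(\delta)$. For a pair $(S,T)$ in $[0,1]^2$ with $ES=\frac12$ and $E[T|S]=S$, define
$$v(S,T;\nu)=E[2e(T)-e(S)].$$
This payoff is bilinear and continuous on two weakly compact convex sets of distributions. By the minimax theorem [16] it has a saddle point, with value $v^*$. Let a hat denote the upper concave envelope, and put $f=2\hat e-e$. For fixed $\nu$, the maximum of $v$ is $\hat f(\frac12)$.

Take $J$ in (3.2) to be a binary symmetric channel with crossover $\delta$, and average over the optimal $\nu$. For every profile,
$$L(\sigma)\le\tfrac12\big[\phi(p)+\phi(1-p)+\hat f(p)+\hat f(1-p)\big]\le\phi(\tfrac12)+v^*.\tag{4.1}$$

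Conversely, a finitely supported pair $(S,T)$ and its mirror image define a symmetric profile $\sigma$. For this profile, (3.2) depends on $J$ only through $\frac12[\omega(p)+\omega(1-p)]$. This is the mutual information of an output-symmetric channel, and hence a mixture of the $\omega_\delta$. Therefore
$$L(\sigma)=\phi(\tfrac12)+\min_\nu v(S,T;\nu).\tag{4.2}$$

**Claim 4.2.** *For each $\nu$ there are $0\le r\le c\le1$ such that:*

1. *$e$ is strictly convex on $[0,r]$ and strictly concave on $[r,1]$.*
2. *$\hat e$ is linear on $[0,c]$, exceeds $e$ on $(0,c)$, and equals $e$ on $[c,1]$.*
3. *In every maximizer of $v$, either $S=\frac12$, or $S$ has one atom in $[0,r]$ and one in $[c,1]$. Moreover, $T=S$ when $S\ge c$, and $T\in\{0,c\}$ otherwise.*

*Proof.* With $\theta_\delta=\delta(1-\delta)/(1-2\delta)^2$,
$$(\ln2)\,p(2-p)\,e''(p)=1-\int\frac{p(2-p)}{\theta_\delta+p(1-p)}\,d\nu(\delta).$$
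The integrand vanishes for $\delta=\frac12$. Otherwise its derivative in $p$ has the sign of $2\theta_\delta(1-p)+p^2>0$. This gives (1), and (2) follows.

Hence $f$ is strictly concave on $[0,r]$, strictly convex on $[r,c]$, and strictly concave on $[c,1]$. A maximizing $S$ is supported where $f$ meets a supporting line of $\hat f$ at $\frac12$. A maximizing $T$ satisfies $E[e(T)|S]=\hat e(S)$. These two facts give (3). ∎

We need the following values, rounded to the digits shown.

| $\delta$ | value of $e_\delta$ | values of $e'_\delta$ |
|---|---|---|
| 0.19 | $-0.0671666$ at $0.24$ | $0.15093$ at $0.23$; $0.16085$ at $0.24$ |
| 0.19 | $0.0249349$ at $0.78$ | $0.03918$ at $0.77$; $0.02928$ at $0.78$ |
| 0.19 | $0.0222547$ at $0.88$ | $-0.08921$ at $0.88$; $-0.10332$ at $0.89$ |
| 0.2 | $0.0129642$ at $0.84$ | $0.01718$ at $0.84$; $0.00689$ at $0.85$ |

For both values of $\delta$, the formula for $e''$ gives $0.24<r<0.5$. The four rows imply, in order,
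$$\begin{aligned}0.06406p-e_{0.19}(p)&\le0.10516-0.0941p&&\text{on }[0,r],\\e_{0.19}(p)&\le0.03203p&&\text{on }[0,1],\\e_{0.19}(p)&\le0.10516-0.0941p&&\text{on }[0,1],\\e_{0.2}(p)&\le0.016p&&\text{on }[0,1].\end{aligned}\tag{4.3}$$
To see this, consider the left side minus the right side on the interval where it is concave. The listed derivatives locate its maximum in an interval of length $0.01$, on which the tangent at the listed point is negative. In the last three inequalities the difference is convex on $[0,r]$, where it suffices to check the endpoints.

**Claim 4.3.** *$0.05803\le v^*\le0.05811$.*

*Proof.* Let $\nu$ be concentrated at $0.19$. By (4.3), $f(p)\le0.10516-0.0941p$ on $[0,r]$ and on $[c,1]$. By convexity this also holds on $[r,c]$. Thus $v^*\le\hat f(\frac12)\le0.05811$.

For the lower bound, let $S$ take the values $0.24$ and $0.88$ with probabilities $19/32$ and $13/32$. Obtain $T$ by splitting the first atom between $0$ and $0.78$. The payoff against $\delta$ is
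$$v=\tfrac{13}{32}e_\delta(0.88)+\tfrac{19}{52}e_\delta(0.78)-\tfrac{19}{32}e_\delta(0.24).$$
Put $u=(1-2\delta)^2$ and use the expansion
$$\omega_\delta(p)=\sum_{k\ge1}\frac{u^k\,[1-(1-2p)^{2k}]}{2k(2k-1)\ln2}.\tag{4.4}$$
The coefficient of $u^k$ in $v$ is $a_k/(2k(2k-1)\ln 2)$, where
$$a_k=\tfrac{13}{32}(1-0.76^{2k})+\tfrac{19}{52}(1-0.56^{2k})-\tfrac{19}{32}(1-0.52^{2k}).$$
For $k\ge2$ the first two terms sum to more than $19/32$, so $a_k>0$. Also $a_2>0.049$. Thus $d^2v/du^2\ge0.01$.

At $\delta=0.19$ we have $v>0.0580318$ and $|dv/du|<0.00013$. Hence, for every $\delta$,
$$v\ge0.0580318-0.00013^2/0.02>0.05803.\qquad∎$$

*Proof of Theorem 4.1.* Let $(S,T;\nu)$ be a saddle point. By Claim 4.2 the pair is finitely supported. By (4.1) and (4.2), its symmetric profile attains $\Omega_{1/2}=\phi(\frac12)+v^*$. Claim 4.3 gives the numerical bounds. It remains to prove that this profile is nested.

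*First, $E\Delta(S)>0$.* Comparing second derivatives and endpoint values shows that $\frac12(\phi+\psi)=\frac14\omega_0+\frac34\omega_{1/3}$. The numbers $\frac14+\frac34\,9^{-k}-0.36^k$ equal $-2/75$ for $k=1$, exceed $0.129$ for $k=2$, and are positive thereafter. With $w=(1-2p)^2$, (4.4) therefore gives
$$\tfrac12(\phi+\psi)(p)-\omega_{0.2}(p)\le0.03321+\frac{w/75-0.129\,w^2/12}{\ln2}<0.04.$$
Testing $(S,T)$ against $\delta=0.2$ and using (4.3),
$$0.058<v^*\le E[2e_{0.2}(T)-e_{0.2}(S)]\le0.016+0.04+\tfrac12E\Delta(S).$$
So $E\Delta(S)>0$. In particular $S$ has two atoms, say $\frac12-a$ and $\frac12+b$ with $a,b>0$, and
$$E\Delta(S)=\frac{ab}{a+b}\left[\frac{\Delta(\frac12-a)}a-\frac{\Delta(\frac12-b)}b\right].$$
By concavity, $\Delta(\frac12-t)/t$ is decreasing in $t$. Hence $b>a$.

*Second, $c>\frac12$.* Otherwise the tangent to $e$ at $\frac12$ lies above $\hat e$. Since $\hat e(0)=0$, this would give
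$$v^*\ge f(\tfrac12)=e(\tfrac12)\ge\tfrac12e'(\tfrac12)=\tfrac12\big(1-\tfrac12\log3\big)>0.1,$$
contrary to Claim 4.3. So $c=\frac12+z$ with $0<z\le b$.

*Finally, $u_{1-S}\le u_T$.* The function $u_{1-S}$ is convex, and $u_T$ is linear between the points $0$, $c$ and $\frac12+b$. Both equal $\frac12$ at $0$. Both vanish from $\frac12+b$ on, because $b>a$. At $c$,
$$u_{1-S}(c)=\frac{b\,(a-z)_+}{a+b}\le\frac{a\,(b-z)}{a+b}=u_T(c).$$
Thus both $S$ and $1-S$ are degraded versions of $T$, and by symmetry also of $1-T$. The profile is nested, and Theorem 3.1 applies. ∎

### B. Comparison to the Nair–El Gamal outer bound

The bound of [15] implies that $C(\mathcal N)$ is at most
$$UV(\mathcal N)=\max_{p(u,v,x)}\min\{I(U;Y)+I(X;Z|U),\ I(V;Z)+I(X;Y|V)\}.$$

**Theorem 4.4.** *For all sufficiently small $\epsilon>0$, $C^+(\mathcal N_\epsilon)>UV(\mathcal N_\epsilon)$. In particular, there is a symmetric channel $\mathcal P$ with*
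$$C(\mathcal N_\epsilon\times\mathcal P)>C(\mathcal N_\epsilon)+C(\mathcal P).$$

*Proof.* We use natural logarithms and let $\epsilon\to0$. Put $\lambda=\ln(1/\epsilon)$ and
$$\eta(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b.$$
This function is symmetric, increasing, concave and homogeneous of degree one. It satisfies
$$b\ln(a/b)\le\eta(a,b)\le b\,[1+\ln(1+a/b)].\tag{4.5}$$

*The outer bound.* Write $\rho=p/(1-p)$. For $p\le\frac12$,
$$\frac{\Delta(p)}{1-p}=\eta(\rho,\epsilon)-\eta(1,\epsilon\rho)\le\epsilon[1+\lambda+\ln(\rho+\epsilon)-\rho\lambda]\le\epsilon(\lambda-\ln\lambda+1)=:D.$$
Since $\Delta\le0$ on $[\frac12,1]$, we have $\Delta(p)\le D(1-p)$ and $-\Delta(p)\le Dp$ for all $p$. In terms of posteriors, the two expressions in $UV$ are $\phi(p)-E\Delta(U)$ and $\psi(p)+E\Delta(V)$. Averaging them,
$$UV(\mathcal N_\epsilon)\le\phi(\tfrac12)+\tfrac\epsilon2(\lambda-\ln\lambda+1).\tag{4.6}$$

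*The profile.* Let $t=\sqrt{\ln\lambda}/\lambda$, $s=1/\ln\lambda$ and $\tau=1-t+ts$. Take $X$ uniform. Obtain a bit $T_1$ from $X$ by changing 0 to 1 with probability $t$. Obtain $S_1$ from $T_1$ by changing 1 to 0 with probability $s$. Generate $T_2,S_2$ in the same way from $1-X$.

The likelihood ratios of $T_1$ are $0$ and $1/t$, and those of $T_2$ are $t$ and $\infty$. Those of $S_1$ and $S_2$ lie in $[t,1/t]$. So the profile is nested, with $Q$ the binary symmetric channel whose likelihood ratios are $t$ and $1/t$.

With $g_1$ as in (3.1), equation (2.1) becomes
$$L(\sigma,J)=\phi(\tfrac12)+2H(X|Y,T_1)-H(X|Y,S_1)-g_1(X|J).$$
By (4.5),
$$\begin{aligned}2H(X|Y,T_1)-H(X|Y,S_1)&=\tfrac12(1+s)\,\eta(t,\epsilon)-\tfrac12\eta(\tau,\epsilon s)\\&\ge\tfrac\epsilon2\big[\lambda+(1+s)\ln t-o(1)\big]\\&=\tfrac\epsilon2\big[\lambda-\ln\lambda+\tfrac12\ln\ln\lambda-O(1)\big].\end{aligned}\tag{4.7}$$

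*The auxiliary receiver.* We show that $g_1\le o(\epsilon)$ uniformly over input distributions. By symmetry assume $\rho\le1$. If $\rho<\epsilon^2$, then $g_1\le2H(X)=o(\epsilon)$. Otherwise,
$$\begin{aligned}\frac{2g_1}{1-p}&=(1+s)[\eta(\rho,t)+\eta(\rho t,1)]-\eta(\rho s,\tau)-\eta(\rho\tau,s)\\&\overset{(a)}\le3\eta(\rho t,1)+\eta(\rho,t)-\eta(\rho,s)\\&\overset{(b)}\le\rho\left[3t\Big(1+\ln\Big(1+\frac1{\rho t}\Big)\Big)-\ln\frac{\rho+s}{\rho+t}\right].\end{aligned}$$
Here (a) uses $\eta(\rho s,\tau)\ge s\,\eta(\rho,t)$ and $\eta(\rho,s)\le\eta(\rho\tau,s)+\eta(\rho t,1)$. Step (b) uses (4.5) and $\partial_b\eta(\rho,b)\ge\rho/(\rho+b)$.

For $\epsilon^2\le\rho\le\sqrt t$, the first term in the last bracket is $O(\sqrt{\ln\lambda})$, while the subtracted term is at least $\ln(s/(2\sqrt t))\sim\frac12\ln\lambda$. For $\sqrt t\le\rho\le1$, the first term is $O(t\ln(1/t))=o(s)$, while the subtracted term is at least $\ln\frac{1+s}{1+t}\sim s$. So $g_1\le0$ in both ranges.

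Theorem 3.1, (4.6) and (4.7) now give
$$C^+(\mathcal N_\epsilon)-UV(\mathcal N_\epsilon)\ge\tfrac\epsilon4\big(\ln\ln\lambda-O(1)\big)>0.\qquad∎$$

## 5. Conclusion

The auxiliary receiver bound $\Omega_\alpha$ is exactly the largest contribution of a broadcast channel to the Marton $\alpha$-sum rate of a product (Theorem 2.1). The same holds for $C_\alpha$ whenever an optimal profile is nested (Theorem 3.1). This is the case for the BSSC, whose largest contribution to the sum capacity of a symmetric channel is therefore $0.3693..$ bits (Theorem 4.1). At low noise the contribution exceeds the channel's own sum capacity (Theorem 4.4).

We do not know whether the upper bound in Theorem 3.1 is attained for every channel. The sum capacity of the BSSC used alone also remains open. If it equals Marton's $0.3616..$, then by Theorem 4.1 this cannot be proved by bounding the contribution of one BSSC to an arbitrary product. Such a proof would have to use properties of the other components.

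## References

[1] D. Blackwell, "Equivalent comparisons of experiments," *Ann. Math. Statist.*, vol. 24, 1953.

[2] B. Chor and O. Goldreich, "Unbiased bits from sources of weak randomness and probabilistic communication complexity," *SIAM J. Comput.*, vol. 17, 1988.

[3] T. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[4] Y. Geng, A. Gohari, C. Nair and Y. Yu, "On Marton's inner bound and its optimality for classes of product broadcast channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[5] Y. Geng, V. Jog, C. Nair and Z. V. Wang, "An information inequality and evaluation of Marton's inner bound for binary input broadcast channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[6] A. Gohari, Y. Liu and C. Nair, "A two auxiliary receiver outer bound to the capacity region of a two-receiver discrete memoryless broadcast channel," chandra.ie.cuhk.edu.hk/pub/papers/BC/GK-outer.pdf.

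[7] A. Gohari, Y. Liu and C. Nair, "The capacity region for classes of sum-broadcast channels," arXiv:2606.12839, 2026.

[8] A. Gohari and C. Nair, "Outer bounds for multiuser settings: the auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[9] A. Gohari, C. Nair and V. Anantharam, "On Marton's inner bound for broadcast channels," arXiv:1202.0898, 2012.

[10] B. Hajek and M. Pursley, "Evaluation of an achievable rate region for the broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[11] A. Hekstra and F. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[12] M. Huang, Y. Liu and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869, 2026.

[13] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

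[14] C. Nair, "On Marton's achievable region: local tensorization for product channels with a binary component," *Information Theory and Applications Workshop*, 2020.

[15] C. Nair and A. El Gamal, "An outer bound to the capacity region of the broadcast channel," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[16] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, 1958.

[17] A. Winter and D. Yang, "Potential capacities of quantum channels," arXiv:1505.00907, 2015.
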